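\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Af}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\FI}{F\text{-}\mathrm{Isoc}}
\newcommand{\FId}{\FI^{\dagger}}
\newcommand{\step}[1]{\par\smallskip\underline{Step #1}:}

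\begin{document}
\title{A Hartogs theorem for overconvergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a dense open subscheme of a variety $\ol X$ over a field of
characteristic $p>0$, and let $Z$ be a closed subset of the boundary. Suppose
that the poles of rational functions along $Z$ are bounded linearly by their
other poles. We prove that an $F$-isocrystal on $X$ which is overconvergent
away from $Z$ is then overconvergent everywhere. The hypothesis holds for
every $Z$ of codimension at least $2$, whatever the singularities of $X$,
$\ol X$ and the boundary. It also holds for many divisors, for instance those
in a smooth projective variety which support no movable class. We further show
that overconvergence is decided over finitely many complete discretely valued
fields, and we give an application to $p$-adic representations.
\end{abstract}

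\tableofcontents

\section*{Introduction}
By the theorem of Zariski and Nagata, the ramification of a covering of a
regular scheme is visible in codimension one. For isocrystals on a pair
$(X,\ol X)$ in characteristic $p$, there are two schemes from which one may try
to delete a closed subset. Kedlaya \cite[5.3.3]{KI} proved that a subset of
codimension at least $2$ can be deleted from a smooth $X$. Shiho's purity for
overconvergence \cite[3.1]{S} concerns $\ol X$ as well. It states that
\[
\FId(X,\ol X)\lra\FId(X\setminus Z,\ol X\setminus\ol Z)\tag{$*$}
\]
is an equivalence if $\ol X$ is smooth, $\ol X\setminus X$ is a simple normal
crossing divisor, and $\ol Z\subseteq Z\subseteq\ol X$ have codimension at
least $2$. See also \cite[5.1]{KN}; we know of no later strengthening in the
literature.

We show that neither the smoothness of $\ol X$ nor the codimension of $\ol Z$
is essential. What is needed is a Hartogs property for functions. Call a closed
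subset of a normal variety \emph{negative} if, for functions regular on a fixed
open set, the order of the poles along this subset is at most a constant times
the order of the other poles. In general we impose this on the normalization
(Definition \ref{neg}). The following subsets are negative:
\begin{itemize}
\item subsets of codimension at least $2$, and their inverse images under
alterations;
\item negative definite configurations of proper curves on a smooth surface;
\item subsets of a smooth projective variety which support no nonzero effective
$\mathbb R$-divisor in the closed movable cone.
\end{itemize}
Our main result (Theorem \ref{main}) is the following. \emph{Let $X$ be dense
and open in an arbitrary separated scheme $\ol X$ of finite type over a field
of characteristic $p$. Then $(*)$ is an equivalence whenever $\ol Z$ is
negative and $Z\cap X$ is a subset of codimension at least $2$ of the smooth
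locus of $X$.} For example, on a smooth surface with negative definite boundary
in a smooth compactification, every convergent $F$-isocrystal is
overconvergent. We deduce the theorem from a local-to-global criterion (Theorem
\ref{val}): if $\ol X$ is normal and smooth in codimension one, it suffices to
test overconvergence over the completions of the function field at the boundary
divisors not contained in $\ol Z$.

The Frobenius structure and the smoothness along $Z\cap X$ cannot be dropped
(Remark \ref{sharp}). Negativity is necessary in some cases, such as smooth
projective toric varieties. In general there remains a gap, which we do not
close, between supporting a movable class and supporting a divisor that really
moves (Corollary \ref{mov}).

The proof takes vectors of largest slope over the Witt vectors of a perfect
closure and expands them in a basis over the imperfect ring. This device is due
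to de Jong \cite[\S5, \S8]{dJ2} and was developed in \cite{Kff}, \cite{T2} and
\cite{DA}, where the overconvergent object is given in advance. We use it to
\emph{construct} global sections which are overconvergent along prescribed
divisors. Negativity then makes the subobject they span overconvergent
everywhere. An argument with exterior powers reduces what remains to extensions
by objects of positive slopes, which we treat by Kedlaya's semistable reduction
theorem. For projective $\ol X$ and smooth $X$, the case of codimension $2$
could also be reduced to Shiho's statement by means of the coverings of
\cite{Kmore}, but that reduction does not reach divisors. We do not use Shiho's
theorem; see Remark \ref{gap}.

As an application, we show that a $p$-adic representation of $\pi_1(X)$ has
finite local monodromy at all valuations centered on a normal $\ol X$ as soon
as it does so at the boundary divisors outside a negative subset. In
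\cite[\S4]{S} one has to test all the boundary divisors of a smooth alteration.

Section 1 collects known results and examples of negative subsets. Section 2
constructs overconvergent subobjects, Section 3 proves the main theorems, and
Section 4 contains the applications.

\section{Preliminaries}
Let $K$ be a complete discretely valued field of characteristic $0$, with ring
of integers $O_K$, uniformizer $\pi$ and residue field $k$ of characteristic
$p$. We fix an endomorphism $\sigma$ of $O_K$ lifting the $q$-th power map, for
a power $q$ of $p$. We write $v$ for $\pi$-adic valuations, with $v(\pi)=1$. A
valuation of a matrix is the minimum over its entries. Schemes are separated
and of finite type over $k$, and a variety is an integral scheme.

A pair $(X,\ol X)$ is an open immersion $X\hookrightarrow\ol X$. A morphism
$(Y,\ol Y)\to(X,\ol X)$ is strict if $Y$ is the inverse image of $X$. We write
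$\FId(X,\ol X)$ for the category of overconvergent $F$-isocrystals over $K$
(\cite{B}, \cite{LS}) and put $\FI(X)=\FId(X,X)$. The former category depends
only on the closure of $X$ in $\ol X$, and restriction to the latter is exact
and faithful. The slopes of an $F$-isocrystal on a variety always mean the
slopes at the generic point, normalized so that $\pi\sigma$ has slope $1$.
Recall that a module with integrable connection on a strict neighborhood is
automatically overconvergent if it carries a Frobenius structure (see
\cite[\S2]{KN}).

Let $X^{(n)}$ be the base change of $X$ along the $q^n$-th power map of $k$.
Base change and pull-back by relative Frobenius compose, in either order, to
$(F^*)^n\cong\mathrm{id}$. So $\FId(X,\ol X)$ is equivalent to
$\FId(X^{(n)},\ol X^{(n)})$. We call this replacement a \emph{Frobenius base
change}.

We use the following results.
\begin{enumerate}
\item[(A)] For smooth $X$, the functor $\FId(X,\ol X)\to\FI(X)$ is fully
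faithful \cite[4.2.1]{KII}.
\item[(B)] For smooth $X$ and a dense open $U\subseteq X$, the category
$\FId(X,\ol X)$ is equivalent to $\FI(X)\times_{\FId(U,X)}\FId(U,\ol X)$
\cite[5.3.7]{KI}.
\item[(C)] For smooth $X$ and a closed $Z\subseteq X$ of codimension at least
$2$, the functor $\FI(X)\to\FId(X\setminus Z,X)$ is an equivalence
\cite[5.3.3]{KI}.
\item[(D)] Strict morphisms of pairs with $\ol Y\to\ol X$ proper and surjective
are of effective descent for overconvergent isocrystals (\cite[7.3]{S2}; see
also \cite[\S\S4--5]{La}).
\item[(E)] Let $X$ be a smooth dense open subscheme of a variety $\ol X$, and
take finitely many objects of $\FId(X,\ol X)$. After a Frobenius base change
there is a strict alteration $(Y,\ol Y)\to(X,\ol X)$, with $\ol Y$ smooth and
$\ol Y\setminus Y$ a simple normal crossing divisor, on which they extend to
locally free convergent log $F$-isocrystals with nilpotent residues
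\cite[2.4.4]{KIV}. These extensions are functorial and preserve exact sequences
\cite[3.2.14, 6.4.5]{KI}.
\end{enumerate}
We say that $\cE\in\FI(X)$ is \emph{overconvergent on $\ol X$} if it comes from
$\FId(X,\ol X)$.

\begin{lemma}\label{basic}
Let $(X,\ol X)$ be any pair and let $\cE\in\FI(X)$.
\begin{enumerate}
\item[(1)] The functor $\FId(X,\ol X)\to\FI(X)$ is fully faithful.
\item[(2)] If the pull-back of $\cE$ by a strict proper surjective morphism
$(Y,\ol Y)\to(X,\ol X)$ is overconvergent on $\ol Y$, then $\cE$ is
overconvergent on $\ol X$.
\item[(3)] If $\cE|_U$ is overconvergent on $\ol X$ for a dense open
$U\subseteq X$, then so is $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is dense. After a Frobenius base change,
\cite[4.1]{dJ1} gives a strict proper surjective morphism
$(X',\ol X')\to(X,\ol X)$ where $\ol X'$ is a disjoint union of smooth
alterations of the components of $\ol X$. A convergent morphism between
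overconvergent objects becomes overconvergent on $(X',\ol X')$ by (A). By
faithfulness it respects the descent data, so (D) gives (1). In (2), the
descent datum is overconvergent by (1), and (D) applies again. By (2) it
suffices to prove (3) for smooth $X$. There it follows from (B), together with
(A) for $(U,X)$.
\end{proof}

By (1), overconvergence is local on $\ol X$ and passes to kernels and cokernels
of morphisms between overconvergent objects. It may also be checked after
replacing $F$ by a power $F^a$, because $F^*\cE\to\cE$ is a morphism of
$F^a$-isocrystals.

\begin{definition}\label{neg}
Let $\ol X$ be a normal variety and $Z\subsetneq\ol X$ a closed subset. For a
rational function $f$, let $\mu_Z(f)$ be the largest order of a pole of $f$
along a prime divisor contained in $Z$, and $\mu'_Z(f)$ the largest order of a
pole along any other prime divisor of $\ol X$. Each is $0$ if there is no such
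pole. We call $Z$ \emph{negative} if for every nonempty open
$U\subseteq\ol X\setminus Z$ there is a constant $C$ with
\[
\mu_Z(f)\le C\mu'_Z(f)\qquad\text{for all }f\in\Gamma(U,\cO).
\]
A nowhere dense closed subset of an arbitrary scheme is negative if its inverse
image in each component of the normalization is negative.
\end{definition}

Only the divisorial part of $Z$ matters. In particular, a subset having
codimension at least $2$ in every irreducible component is negative. On a
smooth projective variety, we call an $\mathbb R$-divisor \emph{movable} if its
numerical class lies in the closed convex cone generated by the linear systems
without fixed component.

\begin{proposition}\label{ex}
\begin{enumerate}
\item[(1)] The inverse image of a negative subset under a proper, surjective,
generically finite morphism of normal varieties is negative.
\item[(2)] On a smooth surface, a union of proper curves with negative definite
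intersection matrix is negative.
\item[(3)] On a smooth projective variety, a closed subset $Z\ne\ol X$ which
supports no nonzero effective movable $\mathbb R$-divisor is negative.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\varphi:\ol Y\to\ol X$ be the morphism and $Z'=\varphi^{-1}(Z)$. It
suffices to treat $f\in\Gamma(\varphi^{-1}(U),\cO)$ for $U$ so small that
$\varphi$ is finite over it. Put $m=\mu'_{Z'}(f)$. For a prime divisor
$D\not\subseteq Z$, every extension of $\ord_D$ to $k(\ol Y)$ belongs to a
prime divisor not contained in $Z'$. So the coefficients $a$ of the
characteristic polynomial of $f$ satisfy $\mu'_Z(a)=O(m)$, hence
$\mu_Z(a)=O(m)$. On an affine open of $\ol X$, choose a regular function
$g\ne0$ vanishing outside $U$. By normality the $g^{Cm}a$ are regular there,
with $C$ independent of $f$. Hence $g^{Cm}f$ is regular on the inverse image,
and $\mu_{Z'}(f)=O(m)$.

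(2) Write the polar divisor of $f$ as $P+P'$, where $P$ is the part supported
on $Z$. From $P\cdot\operatorname{div}f=0$ we get $-P^2\le P\cdot P'$. The left
side is at least a positive constant times $\mu_Z(f)^2$, and the right side is
$O(\mu_Z(f)\mu'_Z(f))$.

(3) If $Z$ is not negative, there are $U$ and $f_n\in\Gamma(U,\cO)$ with
$\mu'_Z(f_n)/\mu_Z(f_n)\to0$. The polar divisor $P_n$ of $f_n$ moves in a
pencil without fixed component. A subsequence of $P_n/\mu_Z(f_n)$ converges to
a nonzero effective divisor supported on $Z$, and this limit is movable.
\end{proof}

\section{Local overconvergence and the largest slope}
In this section $\ol X$ is a normal variety of dimension $d$ which is smooth at
its points of codimension one, $L$ is its function field, and
$Z\subseteq\ol X$ is negative.

For each prime divisor $D$ we fix a smooth lift $\Spf A_D$ of a small affine
neighborhood of its generic point. We also fix \'etale coordinates
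$y_1,\dots,y_d$, a Frobenius lift $\sigma_D$ over $\sigma$, and a lift
$t\in A_D$ of an equation of $D$. Let $O_D$ be the completed local ring of
$A_D$ at $(\pi,t)$. Let $E_D$ be the fraction field of the $\pi$-adic
completion of $O_D[1/t]$; its residue field is the completion $L_D$ of $L$. It
contains the field of overconvergent elements
\[
E_D^\dagger=\Bigl\{(\pi t)^{-c}\sum_{n\ge0}\pi^nt^{-cn}a_n\ \Bigm|\
c\in\mathbb N,\ a_n\in O_D\Bigr\}.
\]

\begin{definition}
A convergent $F$-isocrystal $M$ on a nonempty open $U\subseteq\ol X$ gives an
$E_D$-vector space $M_D$ with Frobenius and operators $\pa/\pa y_i$. A
\emph{$\dagger$-structure at $D$} is an $E_D^\dagger$-subspace $M_D^\dagger$
which is spanned by a basis of $M_D$ and is stable under these operators. If
one exists, $M$ is \emph{overconvergent at $D$}.
\end{definition}

If $D$ meets $U$, the sections of $M$ near the generic point of $D$ span an
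obvious $\dagger$-structure. Let $\cT$ be the category of convergent
$F$-isocrystals on nonempty opens $U\subseteq\ol X\setminus Z$, taken up to
shrinking $U$, equipped with a $\dagger$-structure at every
$D\not\subseteq Z$ which is the obvious one for almost all $D$. Morphisms must
respect the $\dagger$-structures. Since each $E^\dagger_D$ is a field, $\cT$ is
a rigid abelian tensor category.

\begin{theorem}\label{top}
Let $\ol X_1\subseteq\ol X$ be a nonempty affine open. Let $M\in\cT$ be nonzero,
and suppose that its largest slope $\lambda$ is an integer. Then $M$ has a
subobject $N$ in $\cT$ which is overconvergent on $\ol X_1$ and such that all
slopes of $M/N$ are less than $\lambda$.
\end{theorem}

\begin{proof}
Multiplying $F$ by $\pi^{-\lambda}$, we assume $\lambda=0$. There are five
steps.

\step1 We set up global coordinates. Take a Noether normalization
$u_1,\dots,u_d$ of $\ol X_1$, and regular functions $z_i$ whose differentials
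form a basis of $\Omega^1_{L/k}$. Put $x_i=u_i^{p^j}+z_i$. The morphism
$x:\ol X_1\to\Af^d$ is generically \'etale, and it is finite for large $j$.
Indeed, let $b_l$ generate $\Gamma(\ol X_1,\cO)$ over $k[u]$. If $p^j$ exceeds
the degrees needed to express the $z_ib_l$, induction on the degree shows that
the $u^Ib_l$ with all $I_i<p^j$ generate over $k[x]$.

From now on $U$ denotes an open set of the form $\{g\ne0\}\subseteq\ol X_1$,
$0\ne g\in k[x]$, which avoids $Z$ and is \'etale over $\Af^d$. Such sets are
cofinal among the nonempty opens. Put $R=\Gamma(U,\cO)$. Choose a lift
$\hat g\in O_K[x]$ of $g$, put $B_0=O_K\langle x,1/\hat g\rangle$, and let $B$
be the finite \'etale $B_0$-algebra lifting $R$. It has a Frobenius lift with
$\sigma(x_i)=x_i^q$. The direct limits
\[
E_0=\varinjlim_UB_0[1/p]\ \subseteq\ E=\varinjlim_UB[1/p]
\]
are fields. We regard $M$ as an $E$-vector space with $F$ and $\pa/\pa x_i$.

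A tilde on a ring of characteristic $p$ denotes its perfect closure. The
completion $O'$ of $\varinjlim(O_K,\sigma)$ is a discrete valuation ring with
uniformizer $\pi$ and residue field $\ti k$. For a perfect $\ti k$-algebra $S$,
let $W(S)$ be its $\pi$-adically complete flat lift over $O'$, that is, its
ring of ramified Witt vectors. It has a bijective Frobenius $\sigma$. By
\'etaleness, $x_i\mapsto[x_i]$ defines a $\sigma$-equivariant embedding
$B\subseteq W(\ti R)$, and $\ti R=R\otimes_{k[x]}\ti{k[x]}$. So $\ti R$ has an
$R$-basis $(\bar e_\alpha)$ consisting of the elements $\gamma x^a$, where
$a\in(\Z[1/p]\cap[0,1))^d$ and $\gamma$ runs over a $k$-basis of $\ti k$
containing $1$. Put $e_\alpha=[\bar e_\alpha]$. Every element of $W(\ti R)$ has
a unique expansion
\begin{equation}\label{exp}
\sum_\alpha f_\alpha e_\alpha,\qquad f_\alpha\in B,\quad f_\alpha\to0.
\end{equation}

\step2 We compare this expansion with overconvergence at a prime divisor $D$.
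Put $\ti E_D=W(\ti L_D)[1/p]$. For $f=\sum\pi^n[f_n]\in\ti E_D$ and $\eps>0$,
put
\[
o_n(f)=\min_{m\le n}\ord_Df_m,\qquad v_\eps(f)=\inf_n(n+\eps\ord_Df_n).
\]
We use the following standard properties (cf.\ \cite[\S2]{Krev}). Both
functions satisfy the ultrametric inequality, also for $\pi$-adically
convergent sums. We have $o_n(\sigma f)=q\,o_n(f)$ and
$v_\eps(ff')\ge v_\eps(f)+v_\eps(f')$, and
$o_n(ff')\ge o_n(f)+o_n(f')$ for integral $f,f'$. The function
$\eps\mapsto v_\eps(f)$, with value $v(f)$ at $0$, is concave. The elements
with $v_\eps(f)>-\infty$ for some $\eps>0$ form a dense $\sigma$-stable
henselian subfield $\ti E^\dagger_D$, on which $v_\eps(f)\to v(f)$ as
$\eps\to0$.

Shrinking $\Spf A_D$, lift $x_i$ to $\hat x_i\in A_D[1/t]$, and take
$\hat x_i\in A_D$ if $D$ meets $\ol X_1$. This gives an embedding
$E\subseteq E_D$ with $M_D=M\otimes_EE_D$. If $D$ meets $U$, it maps $B$ into
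$O_D$.

\medskip\noindent\textbf{Claim.} \emph{The embedding $E\subseteq\ti E_D$ of
Step 1 extends to an embedding $\iota:E_D\to\ti E_D$ with the following
properties.}
\begin{enumerate}
\item[(a)] $\iota(E_D^\dagger)\subseteq\ti E_D^\dagger$.
\item[(b)] \emph{If $f_\alpha\in E_D$ tend to $0$ and
$\sum\iota(f_\alpha)e_\alpha\in\ti E^\dagger_D$, then all $f_\alpha$ lie in
$E_D^\dagger$.}
\item[(c)] \emph{For $D\not\subseteq Z$, the subspace
$\ti M_D^\dagger:=M_D^\dagger\otimes_\iota\ti E_D^\dagger$ of
$M\otimes_E\ti E_D$ is stable under $F$.}
\end{enumerate}

Let $\iota_0:E_D\to\ti E_D$ be the embedding equivariant for $\sigma_D$. It
maps $O_D$ into the Witt vectors of the valuation ring of $\ti L_D$. Hence
$v_\eps(\iota_0f)\ge-\eps m$ for $f\in t^{-m}O_D$, $m\ge0$ and $\eps\le1$. Let
$\pa^{[I]}$ be the divided derivatives in $y$; they map $t^{-m}O_D$ into
$t^{-m-|I|}O_D$. We look for $\iota$ in the form
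\[
\iota(f)=\sum_I\iota_0(\pa^{[I]}f)\,\delta^I,\qquad
\delta\in(\pi W(\ti L_D))^d.
\]
This is a ring homomorphism, and by \'etaleness it extends the given embedding
of $E$ provided $\iota(\hat x)=[x]$. The matrix $J=\iota_0(\pa\hat x/\pa y)$ is
invertible modulo $\pi$. So the condition says that $\delta$ is the fixed point
of the $\pi$-adic contraction
\[
\delta\longmapsto J^{-1}\Bigl([x]-\iota_0(\hat x)
-\sum_{|I|\ge2}\iota_0(\pa^{[I]}\hat x)\,\delta^I\Bigr).
\]
For small $\eps$ this map preserves the condition $v_\eps(\delta)\ge3/4$,
because then $v_\eps(J^{-1})\ge-1/8$ and the bracket has $v_\eps\ge7/8$. Hence,
for all small $\eps$,
\begin{equation}\label{iota}
v_\eps(\delta)\ge3/4,\qquad
v_\eps(\iota f)\ge-\eps m\quad(f\in t^{-m}O_D,\ m\ge0).
\end{equation}
This implies (a).

For (b), we first find an integer $c$ such that
\begin{equation}\label{modp}
\ord_D\bar e_\beta\ge-c,\qquad
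\ord_D\bar f_\beta\ge\ord_D\Bigl(\sum_\alpha\bar f_\alpha\bar e_\alpha\Bigr)-c
\end{equation}
for all $\beta$ and all finite sums with $\bar f_\alpha\in L_D$. The first
inequality is clear. For the second we may assume $\bar f_\alpha\in L$, by
density. Let $\cO$ be the local ring of $\ol X$ at $D$. The ring $\cO^{1/p}$ is
finite over $\cO k^{1/p}$. So for some $c_0$,
\[
\bar t^{\,c_0}\cO^{1/p}\subseteq
\sum_{a\in\{0,1/p,\dots,(p-1)/p\}^d}\cO\,k^{1/p}x^a .
\]
Take repeated $p$-th roots of this inclusion and compose the results. Since
$c_0+c_0/p+\cdots\le2c_0$, we get
$\bar t^{\,2c_0}\ti\cO\subseteq\bigoplus\cO\bar e_\alpha$, which gives
\eqref{modp}.

Now let $f=\sum\iota(f_\alpha)e_\alpha$ be as in (b). We may assume that the
$f_\alpha$ are integral. Choose a small $\eps$ with $1/\eps\in\mathbb N$, and
$m\in\mathbb N$ with $v_\eps(f)\ge-\eps m$. By \eqref{modp} we can write
$f_\alpha=a_\alpha+\pi f'_\alpha$, where the $a_\alpha\in t^{-m-c}O_D$ are
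almost all zero and the $f'_\alpha$ are integral. By \eqref{iota},
\[
v_\eps\Bigl(\sum\iota(f'_\alpha)e_\alpha\Bigr)\ge-\eps(m+2c+1/\eps).
\]
Iterating, we obtain $f_\alpha=\sum_n\pi^na_{\alpha,n}$ with
$a_{\alpha,n}\in t^{-m-c-n(2c+1/\eps)}O_D$. This proves (b).

For (c), let $G_I$ be the matrix of $\pa^{[I]}$ on a basis of $M^\dagger_D$.
Since $M$ is a convergent isocrystal, $v(G_I)\ge-|I|/4-C$. The recursion for
$I!\,G_I$ shows that, for some $c'$, the entries of $G_I$ have the form
$(\pi t)^{-c'|I|}\sum\pi^nt^{-c'n}a_n$ with $a_n\in O_D$. Thus
$v_{1/c'}(\iota_0G_I)\ge-(c'+1)|I|$. By concavity,
$v_\eps(\iota_0G_I)\ge-|I|/2-C$ for small $\eps$. It follows that the matrix
$\sum\iota_0(G_I)\delta^I$ of the Taylor isomorphism
\[
M_D\otimes_\iota\ti E_D\cong M_D\otimes_{\iota_0}\ti E_D
\]
has entries in the field $\ti E_D^\dagger$. This isomorphism commutes with $F$
and identifies $\ti M^\dagger_D$ with the $F$-stable subspace
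$M_D^\dagger\otimes_{\iota_0}\ti E_D^\dagger$. The claim is proved.

\step3 We construct global vectors of slope $0$ with a controlled Frobenius
matrix. The slopes of $M^\vee$ are nonnegative, so the powers of $F$ on
$M^\vee$ are bounded and $M^\vee$ has an $F$-stable lattice. Hence, for small
$U$, the space $M$ has a basis on which the inverse of the matrix of $F$ has
entries in $B$. Let $\Lambda$ be its $B$-span. Then $F^{-1}$ acts on
$\ti\Lambda=\Lambda\otimes_BW(\ti R)$.

Over the perfect field $\ti L$, the reduction of $\ti\Lambda$ modulo $\pi$ is
the direct sum of a part on which $F^{-1}$ is bijective and a part on which it
is nilpotent. After shrinking $U$, this holds over $\ti R$ with free summands.
The decomposition lifts uniquely to $\ti\Lambda$ by successive approximation.
We obtain a row $\mathbf w=(w_1,\dots,w_h)$ of elements of $\ti\Lambda$ which
is a basis of the slope $0$ part of $M\otimes W(\ti L)[1/p]$ and satisfies
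\[
F\mathbf w=\mathbf w\Theta,\qquad
\Theta=\sum_{n\ge0}\pi^n[\Theta_n]\in GL_h(W(\ti R)).
\]
Here Teichm\"uller lifts are taken entrywise. Shrinking $U$ once more, we may
assume that $\Lambda\subseteq M_D^\dagger$ for every $D$ meeting $U$.

We can choose $\mathbf w$ so that the pole orders of the $\Theta_n$ along the
finitely many prime divisors outside $U$ are bounded independently of $n$. To
see this, let $n\ge1$, let $u\in k^\times$ be the class of
$\sigma(\pi^n)/\pi^n$, and consider the additive bijection
$\phi(Y)=u\,\Theta_0\sigma(Y)\Theta_0^{-1}$ of $M_h(\ti R)$. Replacing
$\mathbf w$ by $\mathbf w(1+\pi^n[Y])$ keeps $\Theta$ modulo $\pi^n$ and adds
$\phi(Y)-Y$ to $\Theta_n\Theta_0^{-1}$. So we may replace
$\Theta_n\Theta_0^{-1}$ by its image under $\phi^{-j}$ for any $j$. Let $b$ be
the sum of the largest pole orders of $\Theta_0$ and $\Theta_0^{-1}$. The map
$\phi^{-1}$ turns poles of order at most $m$ into poles of order at most
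$(m+b)/q$. For large $j$, the new $\Theta_n$ therefore has poles of order at
most $2b+1$. Do this for $n=1,2,\dots$ and pass to the limit. In particular,
$\Theta$ now has entries in every $\ti E_D^\dagger$. (This is the usual proof
of the overconvergence of \'etale $\varphi$-modules over perfect rings; cf.\
\cite[\S8.5]{KL}.)

\step4 We define $N$. Put
\[
M^\dagger=\{m\in M\mid m\in M_D^\dagger\text{ for every }D\not\subseteq Z\}.
\]
This set is stable under the $\pa/\pa x_i$, which are $E_D^\dagger$-linear
combinations of the $\pa/\pa y_j$. By (a) and (b) we have
$M\cap M_D^\dagger=M\cap\ti M_D^\dagger$, so by (c) it is stable under $F$.
Hence its $E$-span $N$ is a sub-$F$-isocrystal. Choose a basis $n_1,\dots,n_r$
of $N$ in $M^\dagger$. It spans a $\dagger$-structure of $N$ at each
$D\not\subseteq Z$, so $N$ is a subobject in $\cT$. By Cramer's rule in
$M_D^\dagger$,
\begin{equation}\label{entries}
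\text{the matrices of $F$ and $\pa/\pa x_i$ on $(n_j)$ have entries in
$E\cap E_D^\dagger$ for all $D\not\subseteq Z$.}
\end{equation}

Expand $w_j=\sum_\alpha w_{j\alpha}e_\alpha$ with $w_{j\alpha}\in\Lambda$, using
\eqref{exp}. We show that $w_{j\alpha}\in M^\dagger$. Let $D\not\subseteq Z$.
By density, the lattice $\Lambda\otimes W(\ti L_D)$ has a basis in
$\ti M_D^\dagger$. Let $\Phi$ be the matrix of $F$ on this basis and $Y$ the
matrix of coordinates of $\mathbf w$. Then $Y$ and $\Phi^{-1}$ are integral,
$\Phi^{-1}$ has entries in $\ti E_D^\dagger$ by (c), and
$\sigma(Y)=\Phi^{-1}Y\Theta$. Hence
\[
(q-1)\,o_n(Y)\ge o_n(\Phi^{-1})+o_n(\Theta).
\]
The right side is bounded below by a linear function of $n$, so
$w_j\in\ti M_D^\dagger$. Applying (b) to the coordinates of $w_j$ in a basis of
$M^\dagger_D$, we get $w_{j\alpha}\in M_D^\dagger$, as required.

Thus all the $w_j$ lie in $N\otimes W(\ti L)[1/p]$. They span the slope $0$
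part, so the slopes of $M/N$ are negative.

\step5 We prove that $N$ is overconvergent on $\ol X_1$. Let $E^\dagger$ be the
set of elements of $E$ which lie in $\ti E_D^\dagger$ for \emph{every} prime
divisor $D$ of $\ol X$. It is a $\sigma$-stable subfield containing $K(x)$. Let
$f=\sum\pi^n[f_n]$ be one of the entries in \eqref{entries}. For a suitable $U$
all the $f_n$ lie in $\ti R$. Only finitely many prime divisors miss $U$, so (a)
gives $\mu'_Z(f_n)=O(n)$. Apply Definition \ref{neg} to a power $f_n^{p^j}$
lying in $R$. This gives $\mu_Z(f_n)=O(n)$, so $f\in E^\dagger$. This is the
only place where negativity is used.

Choose a primitive element of $L/k(x)$ which is integral over $k[x]$. Lift its
minimal polynomial to a monic polynomial over $O_K[x]$, and let $\theta\in E$
be the corresponding root. The $\ti E_D^\dagger$ are henselian, so
$\theta\in E^\dagger$. The powers $\theta^l$, $0\le l<[L:k(x)]$, form a basis of
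$E/E_0$. Their derivatives and the dual basis for the trace form lie in
$K(x,\theta)\subseteq E^\dagger$. So on the basis $(\theta^ln_j)$ of the direct
image $x_*N$, the matrices of $F$ and $\pa/\pa x_i$ have entries in
$\Tr_{E/E_0}(E^\dagger)$.

Let $f\in B\cap E^\dagger$. Since $\ol X_1$ is normal, there is $c$ such that
$g^{c(n+1)}f_n$ is integral over $k[x]$ for all $n$. The same then holds for
the Teichm\"uller coefficients of the conjugates of $f$ over $E_0$, and hence
for those of their sum. Thus
\[
[g]^{c(n+1)}\Tr f\in W(\ti{k[x]})+\pi^{n+1}W(\ti{k[x]}[1/g]).
\]
Modulo $\pi^{n+1}$, the element $[g]^m$ divides $\hat g^{m+n}$ in
$W(\ti{k[x]})$. Taking the coefficient of $1$ in \eqref{exp}, we find
\[
\hat g^{(c+1)(n+1)}\Tr f\in O_K\langle x\rangle+\pi^{n+1}B_0
\qquad\text{for all }n.
\]
So $\Tr f$ converges on a strict neighborhood of the tube of $\{g\ne0\}$ in the
closed unit polydisc. After shrinking $U$ to invert the determinant of $F$, we
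conclude that $x_*N$ is overconvergent on $\Af^d$. Then $x^*x_*N$ is
overconvergent on $\ol X_1$. By Lemma \ref{basic}(1), so is its direct summand
$N$.
\end{proof}

\section{Purity along negative subsets}
This section is devoted to our two main theorems.

\begin{theorem}\label{main}
Let $(X,\ol X)$ be any pair with $X$ dense, and let
$\ol Z\subseteq Z\subseteq\ol X$ be closed subsets. Assume that $\ol Z$ is
negative, and that $Z\cap X$ lies in the smooth locus of $X$ and has
codimension at least $2$ there. Then
\[
\FId(X,\ol X)\lra\FId(X\setminus Z,\ol X\setminus\ol Z)
\]
is an equivalence of categories.
\end{theorem}

\begin{theorem}\label{val}
Let $\ol X$ be a normal variety which is smooth at its points of codimension
one, $X\subseteq\ol X$ a nonempty open, and $Z\subseteq\ol X$ a negative
subset. Then $\cE\in\FI(X)$ is overconvergent on $\ol X$ if and only if it is
overconvergent at every prime divisor $D\subseteq\ol X\setminus X$ not
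contained in $Z$.
\end{theorem}

Over a perfect field the smoothness assumption in Theorem \ref{val} is
automatic. An extension of overconvergent objects in $\FI(X)$ need not be
overconvergent, so Theorem \ref{top} alone does not suffice. We need the
following case of the extension problem.

\begin{lemma}\label{pos}
Let $U$ be a smooth dense open subscheme of a variety $\ol X$. Let
$V\subseteq H\subseteq M$ be objects of $\FI(U)$ such that $M/H$ is the unit
object and all slopes of $V$ are positive. If $H$ and $M/V$ are overconvergent
on $\ol X$, then so is $M$.
\end{lemma}

\begin{proof}
The objects $H/V$ and $V$ are overconvergent, being successive kernels. By (E)
and Lemma \ref{basic}(2), we may assume that $\ol X$ is smooth with simple
normal crossing boundary, and that $V$, $H$, $H/V$, $M/V$ have logarithmic
extensions. We work on a connected affine open of $\ol X$ with a lift $\Spf A$
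and \'etale coordinates $t_i$, some of which define the boundary. Put
$\sigma(t_i)=t_i^q$. The extensions are finite projective $A[1/p]$-modules,
which we mark with a $+$. We have exact sequences
\[
0\to V^+\to H^+\to(H/V)^+\to0,\qquad 0\to(H/V)^+\to(M/V)^+\to A[1/p]\to0 .
\]
Let $\Omega$ be the module of logarithmic $1$-forms. The Banach topologies of
$V$ and $V^+$ are both induced from the completion at the generic point. So
$V^+$ is closed in $V$. Since the slopes are positive, $F$ is topologically
nilpotent on $V$ and on $V\otimes\Omega$. Therefore $F-1$ is bijective on $V$,
on $V\otimes\Omega$ and on $V^+\otimes\Omega$, with inverse
$-\sum_{n\ge0}F^n$.

Choose $\bar e\in(M/V)^+$ lifting $1$. Choose $a\in H^+$ lifting $(F-1)\bar e$,
and $\omega\in H^+\otimes\Omega$ lifting $\nabla\bar e$. There is a unique lift
$e\in M$ of $\bar e$ with $(F-1)e=a$. Then $\eta=\nabla e-\omega$ lies in
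$V\otimes\Omega$, and
\[
(F-1)\eta=\nabla a-(F-1)\omega\ \in\
(V\otimes\Omega)\cap(H^+\otimes\Omega)=V^+\otimes\Omega .
\]
Hence $\eta\in V^+\otimes\Omega$. So $H^+\oplus A[1/p]e$ is a module with
logarithmic connection and Frobenius structure which extends $M$. In
particular, $M$ is overconvergent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{val}]
The condition is necessary, because functions on a strict neighborhood map to
$E_D^\dagger$. For the converse, replace $F$ by a power so that the slopes of
$\cE$ are integers. Then $\cE$ underlies an object of $\cT$ with integer
slopes, and such objects are closed under subquotients and tensor operations.
Fix a nonempty affine open $\ol X_1\subseteq\ol X$. Call such an object
\emph{good} if its underlying $F$-isocrystal, restricted to a small open set, is
overconvergent on $\ol X_1$. By Lemma \ref{basic}, it suffices to show that
every such object is good. Good objects are stable under direct sums, tensor
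operations, and kernels and cokernels of morphisms between them.

\step1 Subobjects and quotients in $\cT$ of a good object $P$ are good. Let
$0\ne M\subseteq P$, and use induction on the rank of $M$. Theorem \ref{top}
gives a good subobject $0\ne N\subseteq M$. Then $P/N$ is good, and so is
$M/N$ by induction. Hence the cokernel $P/M$ of $M/N\to P/N$ is good, and so is
the kernel $M$ of $P\to P/M$.

\step2 Let $0\to H\to M\to\mathbf 1\to0$ be exact in $\cT$, with $H$ good. We
show that $M$ is good. Let $s$ be the number of positive slopes of $H$, counted
with multiplicity, and let $\lambda$ be their sum. Contraction with
$M\to\mathbf 1$ gives an exact sequence
\[
0\lra\textstyle\bigwedge^{s+1}H\lra\bigwedge^{s+1}M\lra\bigwedge^sH\lra0 .
\]
Since $0$ is a slope of $M$, the largest slope of $\bigwedge^{s+1}M$ is
$\lambda$. Let $N\subseteq\bigwedge^{s+1}M$ be given by Theorem \ref{top}. Let
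$P$ be its image in $\bigwedge^sH$, and let $Q=N+\bigwedge^{s+1}H$ be the
inverse image of $P$. Both are good by Step 1. The exterior product maps
$M\otimes P$ into $Q$. Let $V$ be the kernel of the resulting morphism
$M\to P^\vee\otimes Q$. By Step 1, $M/V$ is good.

Extend scalars to $W(\ti L)[1/p]$, where every object is the direct sum of its
isoclinic parts, and let $H_{>0}$ be the part of $H$ with positive slopes. All
slopes of $(\bigwedge^sH)/P$ are less than $\lambda$, so $P$ contains the line
$\bigwedge^sH_{>0}$. A vector whose exterior product with this line vanishes
lies in $H_{>0}$. Hence $V\subseteq H$, and all slopes of $V$ are positive.
Lemma \ref{pos} shows that $M$ is good.

\step3 Let $M\ne0$ be arbitrary, and take a good subobject $N\ne0$. By
induction on the rank, $P=M/N$ is good, and we may assume $P\ne0$. Let
$M'\subseteq P^\vee\otimes M$ be the inverse image of
$\mathbf 1\subseteq P^\vee\otimes P$. It is an extension of $\mathbf 1$ by
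$P^\vee\otimes N$, so it is good by Step 2. The natural morphism
$(P\otimes M')\oplus N\to M$ is surjective, so $M$ is good by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply (C) on the smooth locus of $X$ and glue with $X\setminus Z$. This shows
that $\FI(X)\to\FId(X\setminus Z,X)$ is an equivalence. By Lemma
\ref{basic}(1), both categories in the theorem are therefore full subcategories
of $\FI(X\setminus Z)$. Let $\cE\in\FI(X\setminus Z)$ be overconvergent on
$\ol X\setminus\ol Z$. It suffices to show that $\cE$ is overconvergent on
$\ol X$. For then $\cE$ extends to $\FI(X)$, and the extension is
overconvergent on $\ol X$ by Lemma \ref{basic}(3).

After a Frobenius base change, the normalization of $\ol X$ is geometrically
normal, hence smooth in codimension one. This base change preserves negativity,
since relative Frobenius matches the prime divisors of the normalizations and
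changes pole orders by bounded factors. By Lemma \ref{basic}(2) we may replace
$\ol X$ by a component of its normalization. Now $\cE$ is overconvergent at
every prime divisor not contained in $\ol Z$, and Theorem \ref{val} applies.
\end{proof}

\begin{remark}\label{sharp}
(1) Smoothness along $Z\cap X$ cannot be omitted. For $p\ne2$, let
$X=\ol X=\Af^2/\{\pm1\}$ and let $Z$ be the vertex. The rank one
$F$-isocrystal attached to the double cover of $X\setminus Z$ does not extend
to $X$.

(2) The Frobenius structure cannot be omitted, even when $Z\cap X=\emptyset$.
We adapt the idea of Abe's counterexample to full faithfulness \cite{A}. Choose
integers $0<n_1<n_2<\cdots$ with $n_{j+1}\equiv n_j\pmod{p^{n_j}}$, and let
$\alpha\in\Z_p$ be their limit. On $X=\mathbb G_m^2$ put
\[
s=t_1t_2,\qquad u=\sum_jp^js^{-n_j},\qquad h=\sum_jp^j(\alpha-n_j)s^{-n_j}.
\]
Then $h$ is overconvergent, and $\nabla e_1=\alpha e_1\,ds/s$,
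$\nabla e_2=he_1\,ds/s$ define an overconvergent isocrystal. On $X$ the section
$e_2-ue_1$ is horizontal. Use the basis $(e_1,e_2)$ along $t_1=0$ and the basis
$(e_1,e_2-ue_1)$ along $t_2=0$. This gives an overconvergent isocrystal on
$(X,\Af^2\setminus\{0\})$.

Let $A_i$ be the ring of functions on the tube of $X$ which are overconvergent
along $t_i=0$. Suppose that the isocrystal extends to $(X,\Af^2)$. A global
section $ae_1+be_2$ of the extension has $a\in A_1$, $a+bu\in A_2$ and
$b\in A_1\cap A_2$. These sections generate over the tube of $X$, whose ring of
functions is faithfully flat over $A_1\cap A_2$. So $b=1$ occurs, and
$u\in A_1+A_2$. This is false, because the coefficients of $s^{-n}$ in $u$ do
not decay exponentially in $n$.
\end{remark}

\begin{remark}\label{gap}
Theorem \ref{main} contains \cite[3.1]{S}, and our proof is independent of it.
This seems useful, because the uniqueness assertion in Claim 3(3) of Step 11 of
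the July 2010 version of \cite{S} fails for a free module of rank one: two
trivializations may differ by a unit which is not overconvergent. Remark
\ref{sharp}(2) shows that any proof has to use the Frobenius structure in an
essential way.
\end{remark}

\section{Applications}
From now on $k$ is perfect, $K=W(k)[1/p]$ and $q=p$. Let $X$ be a smooth dense
open subscheme of a normal variety $\ol X$. By \cite{Cr}, a continuous
representation $\rho:\pi_1(X)\to GL_n(\mathbb Q_p)$ corresponds to a unit-root
object $\cE_\rho$ of $\FI(X)$.

\begin{theorem}\label{rep}
Let $Z\subseteq\ol X$ be negative, for instance empty. The following are
equivalent.
\begin{enumerate}
\item[(1)] The inertia group of each prime divisor of $\ol X$ lying in
$\ol X\setminus X$ but not in $Z$ has finite image under $\rho$.
\item[(2)] $\cE_\rho$ is overconvergent on $\ol X$.
\item[(3)] The inertia group of each discrete valuation of $k(X)$ centered on
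$\ol X$ has finite image under $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (2), Tsuzuki's theorem \cite[1.3.1]{T1} gives an alteration
$\ol Y\to\ol X$ such that the pull-back of $\rho$ factors through
$\pi_1(\ol Y)$. This implies (3), which contains (1).

Assume (1). We may suppose that $\rho$ takes values in $GL_n(\Z_p)$. As in
\cite[\S4]{S}, let $Y\to X$ be the covering defined by the kernel of $\rho$
modulo $2p$, and let $\ol Y$ be the normalization of $\ol X$ in $Y$. Let $Y'$
be the smooth locus of $\ol Y$ minus the inverse image of $Z$. The group
$\rho(\pi_1(Y))$ is torsion free, so the pull-back of $\rho$ is unramified
along every prime divisor of $Y'$. By Zariski--Nagata purity it defines a
representation of $\pi_1(Y')$, hence an object of $\FI(Y')$. The set
$\ol Y\setminus Y'$ is negative by Proposition \ref{ex}(1). So this object is
overconvergent on $\ol Y$ by Theorem \ref{main}. Parts (3) and (2) of Lemma
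\ref{basic} now give (2).
\end{proof}

For any $\cE\in\FI(X)$, there is a largest open subset of $\ol X$ on which
$\cE$ is overconvergent. Let $\Sigma(\cE)$ be its complement.

\begin{corollary}
The set $\Sigma(\cE)$ is empty or of pure codimension one. If $\ol X$ is a
smooth proper surface, no connected component of $\Sigma(\cE)$ has negative
definite intersection matrix.
\end{corollary}

\begin{proof}
Given an irreducible (respectively connected) component violating the
assertion, delete the other components from $\ol X$. What remains of
$\Sigma(\cE)$ is nonempty and negative, by Proposition \ref{ex}(2) in the
second case. This contradicts Theorem \ref{main}.
\end{proof}

In particular, every convergent $F$-isocrystal on the smooth locus of a normal
proper variety is overconvergent. The last corollary shows how close negativity
is to being necessary.

\begin{corollary}\label{mov}
Let $k$ be algebraically closed and let $\ol X$ be smooth and projective. Each
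of the following conditions implies the next.
\begin{enumerate}
\item[(1)] $\ol X\setminus X$ supports no nonzero effective movable
$\mathbb R$-divisor.
\item[(2)] $\ol X\setminus X$ is negative.
\item[(3)] Every convergent $F$-isocrystal on $X$ is overconvergent.
\item[(4)] Every regular function on $X$ is constant.
\end{enumerate}
If $\ol X$ is a Mori dream space, for example a toric variety, the four
conditions are equivalent.
\end{corollary}

\begin{proof}
The first two implications are Proposition \ref{ex}(3) and Theorem \ref{main}.
Suppose that $f:X\to\Af^1$ is not constant. Then $f$ has a pole along some
prime divisor $D$. Artin--Schreier--Witt theory gives a character of
$\pi_1(\Af^1)$ with infinite image of inertia at $\infty$. Its pull-back by $f$
has infinite image of inertia at $D$, so (3) fails by Theorem \ref{rep}.

On a Mori dream space the movable cone is rational polyhedral, and every
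$\mathbb Q$-divisor in it has a multiple without fixed component. If (1) fails,
some nonzero effective divisor supported on the boundary therefore moves, and
(4) fails.
\end{proof}

We do not know a criterion for (3) when (4) holds but (2) does not.

\begin{thebibliography}{99}
\bibitem{A} T.~Abe, \emph{Some notes on Tsuzuki's full faithfulness
conjecture}, Int. Math. Res. Not. (2011).
\bibitem{B} P.~Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a
supports propres, premi\`ere partie}, pr\'epublication IRMAR 96-03.
\bibitem{Cr} R.~Crew, \emph{$F$-isocrystals and $p$-adic representations},
Proc. Sympos. Pure Math. 46, Part 2 (1987).
\bibitem{DA} M.~D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals},
Ann. of Math. 198 (2023).
\bibitem{dJ1} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES 83 (1996).
\bibitem{dJ2} A.~J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups and
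crystals in positive characteristic}, Invent. Math. 134 (1998).
\bibitem{Kff} K.~S.~Kedlaya, \emph{Full faithfulness for overconvergent
$F$-isocrystals}, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.
\bibitem{Kmore} K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces in
positive characteristic}, J. Algebraic Geom. 14 (2005).
\bibitem{Krev} K.~S.~Kedlaya, \emph{Slope filtrations revisited}, Doc. Math. 10
(2005).
\bibitem{KI} K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent
$F$-isocrystals, I}, Compos. Math. 143 (2007).
\bibitem{KII} K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent
$F$-isocrystals, II}, Compos. Math. 144 (2008).
\bibitem{KIV} K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent
$F$-isocrystals, IV}, Compos. Math. 147 (2011).
\bibitem{KN} K.~S.~Kedlaya, \emph{Notes on isocrystals}, J. Number Theory 237
(2022).
\bibitem{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory:
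foundations}, Ast\'erisque 371 (2015).
\bibitem{La} C.~Lazda, \emph{A note on effective descent for overconvergent
isocrystals}, J. Number Theory 237 (2022).
\bibitem{LS} B.~Le Stum, \emph{Rigid cohomology}, Cambridge Univ. Press, 2007.
\bibitem{S} A.~Shiho, \emph{Purity for overconvergence}, arXiv:1007.3345.
\bibitem{S2} A.~Shiho, \emph{Relative log convergent cohomology and relative
rigid cohomology II}, arXiv:0707.1743.
\bibitem{T1} N.~Tsuzuki, \emph{Morphisms of $F$-isocrystals and the finite
monodromy theorem for unit-root $F$-isocrystals}, Duke Math. J. 111 (2002).
\bibitem{T2} N.~Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals},
Invent. Math. 231 (2023).
\end{thebibliography}
\end{document}
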